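# Tilt-dependent universality class of the Toom interface in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the stationary growth velocity of the three dimensional bcc Toom interface, in its solid-on-solid form, in two asymptotic ranges of the tilt. The biased model has been assigned to the weak-coupling anisotropic Kardar-Parisi-Zhang class. We prove that at steep tilt its two nonlinear coefficients have the same sign, for every bias. At strong bias there is a second range in which their signs are opposite, and we compute them there too. Both cases of Wolf's classification therefore occur in one model. We also prove that a strongly biased interface attached to a fixed boundary does not stay flat. It selects a tilt around which the rescaled velocity converges to a convex function.

&nbsp;

A growing surface in (2+1) dimensions is usually described by the Kardar-Parisi-Zhang (KPZ) equation

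$$\partial_t h=\nu_\parallel\partial_\parallel^2h+\nu_\perp\partial_\perp^2h+\tfrac12\lambda_\parallel(\partial_\parallel h)^2+\tfrac12\lambda_\perp(\partial_\perp h)^2+\text{noise},\tag{1}$$

in which $\lambda_\parallel$ and $\lambda_\perp$ are second derivatives of the stationary velocity with respect to the tilt. Wolf [1] predicted power-law roughness when the Hessian of the velocity has positive determinant. Otherwise he predicted logarithmic roughness, which defines the anisotropic (AKPZ) class. Derrida, Lebowitz, Speer and Spohn [2] showed that Toom's majority rule produces interfaces that move by avalanches, and Barabási, Araujo and Stanley [3] found strong-coupling behavior in a three dimensional version.

Jeong, Kahng and Kim (JKK) [4] introduced a Toom rule on the bcc lattice and reduced it to a solid-on-solid (SOS) model. From the first time step on a stepped substrate they inferred that $\lambda_\parallel\lambda_\perp<0$ in the biased case, and they stated that the argument extends to any slope. Saddle-shaped velocities have since been computed for solvable models, notably by Prähofer and Spohn [5] and by Borodin and Ferrari (BF) [6]. A strictly convex velocity was obtained by Seppäläinen [7] for a continuum model. Reviewing the subject, Toninelli [8] remarked that he knew of no model in which the sign of the determinant depends on the slope.

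In this letter we show that the JKK model is such a model. As far as we know, these are also the first rigorous results on its stationary velocity. We prove statements about the velocity and the mean profile only. Conclusions about the width rest on Wolf's criterion, as they do in [4].

We label the site $(i,j)$ of the checkerboard lattice by $x=(j+i,j-i)\in\mathbb Z^2$ and call $x-e_1$, $x-e_2$ its parents. The height $G=(h+x_1+x_2)/2$ has increments 0 or 1 along $e_1$ and $e_2$. Each site carries a deposition clock of rate $a$ and an evaporation clock of rate $b$; in [4], $a=1-\bar p$ and $b=\bar p$. With its avalanche, a ring at $x$ acts on the sites $z\ge x$ by

$$\begin{aligned}\text{deposition:}\quad&G(z)\to\max\{G(z),\ 1+\min_i G(x-e_i)\},\\ \text{evaporation:}\quad&G(z)\to\min\{G(z),\ |z-x|+\max_i G(x-e_i)\}.\end{aligned}\tag{2}$$

Vectors are ordered componentwise, and $|z|=|z_1|+|z_2|$. Both maps preserve the order of configurations and commute with the addition of integers. The reflection $G\to x_1+x_2-G$ exchanges them.

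Consider the torus with periods $(L,L)$ and $(L,-L)$, and impose a mean gradient $\rho\in(0,1)^2$ on $G$. The flat substrate has $\rho=(\frac12,\frac12)$. The gradients form a finite Markov chain, so $v_L(\rho)=\lim_{t\to\infty}\mathbb E\,G(0,t)/t$ exists. By order preservation it does not depend on the initial state. We write $v(\rho)$ for any limit point of $v_L(\rho_L)$ as $L\to\infty$ and $\rho_L\to\rho$.

At a symmetric tilt $\rho=(\rho_0,\rho_0)$, the coefficients measured with relative step $\delta\in(0,1)$ are

$$\lambda_{\parallel,\perp}(\delta)=\frac{v(\rho+\delta\rho_0d)+v(\rho-\delta\rho_0d)-2v(\rho)}{8\delta^2\rho_0^2},\tag{3}$$

with $d=(1,1)$ for $\parallel$ and $d=(1,-1)$ for $\perp$. If $v$ is smooth, they tend to the coefficients of Eq. (1) as $\delta\to0$.

Two functions enter the results. For $\gamma\ge0$ define the convex cone

$$\mathcal C_\gamma=\{(y,s)\in\mathbb R_+^2\times\mathbb R_+:\ \gamma s\le g(y)\},\qquad g(y)=(\sqrt{y_1}+\sqrt{y_2})^2 .$$

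Order the points of a unit Poisson process in $\mathbb R^3$ by this cone, and let $N(y,s)$ be the length of the longest chain between $0$ and $(y,s)$. By superadditivity, $N(Ty,T)/T$ converges to a constant $\ell_\gamma(y)$. For the orthant, $\ell_0(y)=c(y_1y_2)^{1/3}$, where $c>0$ is the Bollobás-Winkler constant [9,7]. We put $\kappa=(c/3)^3$ and

$$V_\gamma(r)=\sup_{(y,1)\in\mathcal C_\gamma}[\ell_\gamma(y)-r\cdot y],\qquad B(\rho)=\frac{\sin\pi\rho_1\,\sin\pi\rho_2}{\pi\sin\pi(\rho_1+\rho_2)} .$$

The function $V_\gamma$ is convex, being a supremum of affine functions. Direct maximization gives $V_0(r)=\kappa/(r_1r_2)$, the velocity of [7]. The function $B$ is the velocity of [6]. We shall prove three statements.

**(A)** *Let $a>0$, $b\ge0$, $\rho$ and $L$ vary with $\varepsilon\to0$, so that $b\varepsilon^3/a\to\gamma<\infty$, $\rho/\varepsilon\to r\in(0,\infty)^2$ and $\varepsilon L\to\infty$. Then $\varepsilon^2v_L(\rho)/a\to V_\gamma(r)$.*

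**(B)** *Let $\rho_1+\rho_2<1$. As $a/b\to0$ (the value $a=0$ is allowed), $L\to\infty$ and $\rho_L\to\rho$, every limit point $u$ of $-v_L(\rho_L)/b$ satisfies*

$$(1+\rho_2)\,B\!\left(\frac{\rho}{1+\rho_2}\right)\le u\le B(\rho).\tag{4}$$

**(C)** *Put $\varepsilon=(a/b)^{1/3}>0$ and fix $m\ge0$. Anchor the interface by fixing $G(z)=\lfloor\varepsilon mz_2\rfloor$ on the row $z_1+z_2=0$, and update only the rows $z_1+z_2>0$. The equation $V_1(r_*,r_*+m)=0$ has a unique root; put $\rho_*=\varepsilon(r_*,r_*+m)$. For every $\delta>0$ and all small $a/b$ there is a constant $D$ such that the unique stationary state satisfies*

$$\mathbb P\big(|G(z)-\rho_*\cdot z|>\delta\varepsilon(z_1+z_2)+u\big)\le De^{-u/D}$$

*for all $u\ge0$ and all updated sites $z$.*

The case $m=0$ is the boundary condition of the spin model in [4]. That an anchored interface selects a tilt of zero velocity is familiar in two dimensions [2]. The reflection gives the corresponding statements near $\rho=(1,1)$, with $a$ and $b$ exchanged.

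Let us first extract the nonlinear coefficients. At fixed rates with $a>0$, including the unbiased case, (A) applies with $\gamma=0$. Hence, as $\rho_0\to0$,

$$\lambda_\parallel(\delta)\simeq\frac{\kappa a\,(3-\delta^2)}{4\rho_0^4(1-\delta^2)^2},\qquad\lambda_\perp(\delta)\simeq\frac{\kappa a}{4\rho_0^4(1-\delta^2)} .\tag{5}$$

The signs are equal at every $\delta$. For small $\delta$ the ratio of the two coefficients approaches 3, whatever the bias.

On the other hand, the two sides of Eq. (4) both equal

$$\frac{\rho_1\rho_2}{\rho_1+\rho_2}\Big(1+\frac{\pi^2}{3}\rho_1\rho_2\Big)+O(|\rho|^4).$$

Taking first $a/b\to0$ and then $\rho_0$ small, we obtain for each fixed $\delta$

$$\lambda_\parallel(\delta)/b=-\frac{\pi^2\rho_0}{8}+O(\rho_0^2),\qquad\lambda_\perp(\delta)/b=\frac1{8\rho_0}+O(\rho_0).\tag{6}$$

Here the signs are opposite. The saddle extends along the edge $\rho_2\to0$, where both sides of Eq. (4) equal $\rho_2-\pi\rho_2^2\cot\pi\rho_1+O(\rho_2^3)$. The two explicit terms have Hessian determinant $-4\pi^4\rho_2^2/\sin^2\pi\rho_1<0$.

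Thus for every sufficiently small fixed $a/b$, both sign patterns occur at the same rates. For $a=0$ the equal signs are found near $\rho=(1,1)$.

If $v$ is $C^2$, as Eq. (1) presupposes, there is also a pointwise conclusion. In the range of Eq. (5), subtract from $\varepsilon^2v(\varepsilon r)/a$ the second-order Taylor polynomial of $V_0$ with its quadratic part halved. On a small disc the difference has an interior minimum once $\varepsilon$ is small, and the Hessian of $v$ is positive definite there. In the range of Eq. (6), $v$ is neither convex nor concave, so the determinant cannot be positive throughout. These are the two cases, $\det>0$ and $\det\le0$, of Wolf's classification as formulated in [8].

For the anchored interface we use the bounds

$$\frac{\kappa}{r_1r_2}-\frac{\gamma r_1r_2}{r_1+r_2}\le V_\gamma(r)\le\frac{\kappa}{(\nu-\mu)\alpha\beta}-\gamma\Big(\frac{\alpha\mu}{1+\mu}+\frac{\beta\nu}{1+\nu}\Big).\tag{7}$$

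They hold whenever $r=\alpha(1,\mu)+\beta(1,\nu)$ with $\alpha,\beta>0$ and $0<\mu<\nu$. Both follow by replacing $\mathcal C_\gamma$ with a linear image of the orthant, for which the supremum is given by $V_0$ after a change of variables.

- For the lower bound, use the subcone generated by $(e_1,0)$, $(e_2,0)$ and $(y^*,1)$, where $y^*=\gamma(r_2^2,r_1^2)/(r_1+r_2)^2$.
- For the upper bound, use the cone $s\ge0$, $\ y_1+\mu y_2\ge\gamma s\mu/(1+\mu)$, $\ y_1+\nu y_2\ge\gamma s\nu/(1+\nu)$. It contains $\mathcal C_\gamma$ by the Cauchy-Schwarz inequality, and the Jacobian is $\nu-\mu$.

For $m=0$, the choice $\mu,\nu=2\mp\sqrt3$ gives $V_1(r,r)\le\sqrt3\kappa/r^2-r/3$. With the lower bound this yields

$$2\kappa\le r_*^3\le3\sqrt3\,\kappa .\tag{8}$$

So the interface lies within a distance of order $(a/b)^{1/3}$ of the extreme tilt. By (A) and convexity, the limits of $\varepsilon\lambda_\parallel(\delta)/b$ and $\varepsilon\lambda_\perp(\delta)/b$ at $\rho_*$ are nonnegative for every $\delta$.

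Both limits are strictly positive for $\delta\ge2/3$. Indeed, at $\delta=2/3$, Eq. (7) bounds the two second differences of $V_1$ from below by

$$\frac{\kappa}{r_*^2}\Big(9+\frac9{25}-\frac{r_*^3}{\kappa}\Big)\qquad\text{and}\qquad\frac{2\kappa}{r_*^2}\Big(\frac95-\frac{5r_*^3}{18\kappa}\Big).$$

These are positive by Eq. (8), and second differences of a convex function increase with the step.

For an inclined anchor the limit becomes explicit. Taking $\mu=m$ and $\nu=m^2$ in Eq. (7) gives, as $m\to\infty$,

$$\sqrt{m/\kappa}\;V_1\big(p\sqrt{\kappa/m},\,qm\big)\to\frac1{pq}-p$$

locally uniformly in $p,q>0$. The selected tilt tends to $p=q=1$, where the Hessian of this limit is positive definite.

We now turn to the proofs. We begin with a bound that controls avalanches of all sizes.

A *backward path* starts from $(z,t)$ and runs down to time 0. At an evaporation ring at its current site, it must step to one of the parents. At a deposition ring at any site $x$ that is $\le$ its current site, it may jump to $x-e_1$ and score one point. Induction over the rings in Eq. (2) gives

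$$G(z,t)\le\sup_{\rm paths}\,[\,\text{score}+G(\text{end},0)\,].\tag{9}$$

For $\sigma\in(0,\infty)^2$, let $Q_\sigma$ be the supremum of $\text{score}-\sigma\cdot(z-\text{end})$ over paths starting from $z$ at times $\le t$. If a path scores at $x^1,\dots,x^n$ in chronological order, then $z-\text{end}\ge z-x^1+e_1$. The last vector is a sum of $n$ vectors $\ge e_1$, which determine the scoring sites. The expected number of time-ordered rings at $n$ prescribed sites is at most $(at)^n/n!$. Summing over the vectors and over $n$, we find for $\theta>0$

$$\mathbb E\,e^{\theta Q_\sigma}\le\exp\frac{at\,e^\theta}{(e^{\theta\sigma_1}-1)(1-e^{-\theta\sigma_2})}.\tag{10}$$

This holds on the torus and in the anchored geometry.

Next we reduce the infinite-time problem to a single block of time. Restarting an order-preserving dynamics in this way is a standard idea [10]. For (A) and (C) put $\tau=\varepsilon^2/a$. For (B) put $\varepsilon=1$, $r=\rho$ and $\tau=1/b$. Fix $0<\eta<\frac12\min r_i$, and for (B) also $\eta<\frac12\min(1-r_i)$. Define

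$$X(z,t)=G(z,t)-\rho\cdot z,\qquad\phi(w)=\eta\,(\varepsilon|w|-RT)_+ .$$

We call initial data *flat around $z$* if $|X(w,0)|\le1+\phi(w-z)$ for all $w$. We call $\{w:\varepsilon|w-z|\le RT\}$ the *window*. Constants $C$ below do not depend on $T$, $R$ or $\delta$.

Apply Eqs. (9) and (10) with $\theta=1$ and $\sigma=\rho-\varepsilon\eta(1,1)$. Then apply them to the reflected model, with $\theta=1/\varepsilon$ and $\sigma=(1,1)-\rho-\varepsilon\eta(1,1)$. Since $a\tau/\varepsilon^2$ and $b\tau\varepsilon$ are bounded, we obtain for flat data, $w$ in the window and $T\ge1$

$$\mathbb E\exp\Big[\sup_{t\le\tau T}X(w,t)\Big]\le e^{CT},\qquad\mathbb E\exp\Big[-\varepsilon^{-1}\inf_{t\le\tau T}X(w,t)\Big]\le e^{CT/\varepsilon}.\tag{11}$$

By Jensen's inequality, $\mathbb E\,e^{K|X(z,\tau T)|/T}\le2e^{CK}$ for $T\ge K$.

"With high probability" will mean that the probability tends to one, uniformly over flat data, when we take first the limit specified in (A) or (B) and then $T\to\infty$. Suppose that for every $\delta>0$ there is an $R$ such that, with high probability,

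$$V_--\delta\le X(z,\tau T)/T\le V_++\delta .\tag{12}$$

We claim that all limit points of $\tau v_L$ then lie in $[V_-,V_+]$.

Fix $K\ge1$ and put $\theta=K/T$. For large $T$ and far enough along the limit, Eq. (12) and the moment bound give $\mathbb E\,e^{\theta X(z,\tau T)}\le2e^{K(V_++\delta)}$ for all flat data. Start the process from $\lfloor\rho\cdot w\rfloor$, and let $M_j=\sup_z\mathbb E\,e^{\theta X(z,j\tau T)}$. At time $j\tau T$ define

$$n_z=\Big\lceil\sup_w\,[X(w,j\tau T)-\phi(w-z)]\Big\rceil .$$

The configuration $\max\{G-n_z,\lfloor\rho\cdot w\rfloor\}$ is flat around $z$ and lies above $G-n_z$. The Markov property therefore gives

$$\mathbb E\,e^{\theta X(z,(j+1)\tau T)}\le2e^{K(V_++\delta)}\,\mathbb E\,e^{\theta n_z}.$$

Since $G$ is nondecreasing in $w$, restricting the supremum in $n_z$ to a grid of mesh $\lceil\delta T/\varepsilon\rceil$ through $z$ changes it by at most $C\delta T$. The sum of $e^{-\theta\phi}$ over this grid is bounded by a number $S(\delta,R,\eta)$ that does not depend on $K$ or $T$. Hence

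$$M_{j+1}\le2S\,e^{K(V_++C\delta)}M_j .\tag{13}$$

By Jensen's inequality, $\tau v_L\le V_++C\delta+K^{-1}\ln2S$. Letting $K\to\infty$ and then $\delta\to0$ proves the upper half of the claim. The lower half follows in the same way, with $-X$ in place of $X$ and the minimum in place of the maximum.

To prove (A), we now verify Eq. (12) with $V_\pm=V_\gamma(r)$. We translate $z$ to the origin; bounded additive constants play no role. Since $\varepsilon L\to\infty$, the clocks in the window are independent. We generate the deposition rings there from a unit Poisson process, a point $(y,s)$ giving a ring at site $\lfloor y/\varepsilon\rfloor$ at time $\tau s$. For fixed $T$ there are finitely many such points, and we condition on them.

Fill the quadrant of sites $\ge w$ at time $\tau s$, and let an evaporation ring empty a site once both of its parents are empty. Write $\tau\Theta(z)$ for the time at which $z$ is emptied. This is the corner growth model, and Rost's theorem [11] gives

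$$(b\varepsilon^3/a)\,[\Theta(z)-s]-g\big(\varepsilon(z-w)\big)\to0\tag{14}$$

in probability, uniformly for bounded $\varepsilon(z-w)$. If $b=0$, no site is emptied and Eq. (14) is not needed.

For the upper bound we use Eq. (9). Let $\sigma=\rho-\varepsilon\eta(1,1)$. A path ending outside the window contributes at most $2+Q_{\sigma/2}-\eta RT/2$. By Eq. (10), $Q_{\sigma/2}\le CT$ with high probability, so these paths can be discarded when $R$ is large.

For the remaining paths, round the rescaled end point down to a point $-Ty$ of the grid $\delta T\mathbb Z^2$. Read forward in time, a path moves between scores only from a parent to a child whose evaporation clock rings. So if it starts in a filled quadrant, it never occupies an emptied site before its next score. Apply Eq. (14) to the finitely many quadrants based at Poisson points and grid points. With high probability, the scoring points of every path form a $\mathcal C_\gamma$-chain from $(-Ty,0)$ to $(0,T)$. The number of possible $y$ does not depend on $T$, and therefore, with high probability,

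$$G(0,\tau T)/T\le\max_y\,[\ell_\gamma(y)-r\cdot y]+C\delta\le V_\gamma(r)+C\delta .$$

For the lower bound we must show that evaporation avalanches do not destroy an optimal chain. Since $\ell_\gamma$ is nondecreasing, we can choose $(y,1)$ in the interior of the cone with $\ell_\gamma(y)-r\cdot y>V_\gamma(r)-\delta$. Take $R>|y|$, and put $w=\lfloor-Ty/\varepsilon\rfloor$ and $k_0=G(w,0)$. By Eq. (11) there is an integer $J\le CT$ such that, with high probability,

$$G(w,t)\ge k_0-J\qquad\text{for all }t\le\tau T .\tag{15}$$

Let $P_{J+1},\dots,P_{J+N}$ be a longest chain from $(-Ty,0)$ to $(0,T)$. Add the auxiliary points $P_i=(-Ty+i(\zeta,\zeta),0)$ for $1\le i\le J$. Almost surely, if $\zeta>0$ is small enough, each difference $(y',s')$ of consecutive points satisfies $y_1',y_2'>0$ and $\gamma s'<g(y')$. This includes the final step to $(0,T)$.

Let $F_i(t)$ be the set of filled sites $\le0$ in the quadrant started at $P_i$. The function $g$ is superadditive, so Eq. (14) implies, with high probability,

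$$F_{i+1}(t)-(1,1)\subset F_i(t),\qquad0\in F_{J+N}(\tau T).\tag{16}$$

The inclusion holds at all times after $F_{i+1}$ is created.

We show by induction on $i$ that $G\ge k_0-J+i$ on $F_i(t)$. At creation this is true for $i\le J$, because $G(\cdot,0)\ge k_0$ on the sites $\ge w$. For $i>J$ it is produced by the deposition at $P_i$, whose parents have height at least $k_0-J+i-1$ by Eq. (16). Afterwards, a site $z$ that remains in $F_i$ can be lowered in two ways.

- Its own clock rings. Then one of its parents is in $F_i$, and $G(z)$ does not fall below the height of that parent.
- An avalanche reaches it. Then $z$ ends exactly one unit above one of its parents. That parent has height at least $k_0-J+i-1$, by Eq. (16) and the induction hypothesis, or by Eq. (15) when $i=1$.

Thus $G(0,\tau T)\ge k_0+N$, which exceeds $(V_\gamma(r)-2\delta)T$ with high probability. This proves (A).

Statement (C) follows from the same iteration, with $\gamma=1$. Every $(y,1)\in\mathcal C_1$ has $y_1+y_2\ge\frac12$, so $V_1(r,r+m)$ decreases in $r$ with slope at most $-\frac12$. It is continuous, and by Eq. (7) it diverges as $r\to0$. This gives the unique root $r_*$.

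Take $r>r_*$ and $\rho=\varepsilon(r,r+m)$. Start from $\lfloor\rho\cdot z\rfloor$, with the rows $z_1+z_2\le0$ frozen. If the window around $z$ lies in the updated region, the proof of Eq. (13) applies unchanged. Its prefactor is smaller than one for small $\delta$ and large $K$, because $V_1(r,r+m)<0$. At all other sites, $|X(z,t)|$ is bounded by a deterministic constant, since the increments of $G$ are 0 or 1. Hence $\sup_jM_j<\infty$. For $r<r_*$ the same holds with $-X$ in place of $X$.

The heights in the triangle of updated sites $\le z$ form an autonomous finite Markov chain. Depositing row by row leads from any state to the maximal one, so this chain converges to a unique stationary law. The exponential moment bounds pass to that law. Applying them with $r=r_*\pm\delta$, for $0<\delta<r_*$, proves (C).

It remains to prove (B), for which we set $b=1$. Describe the interface by particles $Y(k,x)=\min\{y:G(x,y)\ge k\}$, where $x$ and $y$ are now integers. They obey

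$$Y(k,x)\le Y(k,x-1),\qquad Y(k,x)\ge Y(k-1,x-1),\qquad Y(k,x)\ge Y(k-1,x)+1 .\tag{17}$$

Under evaporation, each particle attempts at rate one to move up by one. It is blocked by the first inequality, and it pushes other particles as required by the last two. A deposition puts one particle $(k,x_0)$ on the ringing site. Any other particle $(k,x)$ that it moves lands at the new position of $(k,x-1)$.

We compare this with two systems $Y^0$ and $Y^1$. They have the same blocking rule, no deposition, and the single pushing constraint

$$Y^n(k,x)\ge Y^n(k-1,x-1)+n,\qquad n=0,1 .$$

The constraints on $Y^1$ imply Eq. (17), and Eq. (17) implies the constraints on $Y^0$. The system $Y^1$ is the BF dynamics, and so is $Y^0(k,x)+k$. The shift by $k$ changes the tilt $\rho$ into $\rho'=\rho/(1+\rho_2)$.

We use the hydrodynamic limit of Legras and Toninelli [12], also stated in [8]. Let $u_0$ be smooth with bounded second derivatives, and let its gradient lie in a compact subset of $\{\rho_1,\rho_2>0,\ \rho_1+\rho_2<1\}$. Start the BF height function $G'$ from $Tu_0(w/T)+O(1)$. Then $G'(Tw,Tt)/T$ converges in probability to the solution of $\partial_tu=-B(\nabla u)$, for as long as that solution is classical. Monotonicity in space and time makes the convergence locally uniform. The infinite BF system is the monotone limit of versions with finitely many clocks, and for each $T$ we use a sufficiently large such version.

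Let $\Lambda$ be a finite square of labels $(k,x)$, and let $\partial\Lambda$ be its adjacent outer layer. Different particles occupy different sites, and for large $L$ the labels in $\Lambda$ denote different particles on the torus. We may therefore couple the three systems so that equal labels in $\Lambda$ share a clock.

Assume that the JKK particles in $\Lambda$ stay in the window and that no deposition occurs in the window. Assume also that $Y^0\le Y\le Y^1$ holds on $\Lambda$ initially, and on $\partial\Lambda$ at all times. Then it holds on $\Lambda$ at all times, for the following reasons.

- A ringing particle moves to $\min\{Y(k,x)+1,\,Y(k,x-1)\}$, which is a monotone function of the configuration.
- A pushed particle ends exactly at the bound set by a particle of level $k-1$. The system above it in the ordering obeys the same bound, so the order is kept, by induction on $k$.
- A deposition outside the window can only move $(k,x)$ down onto $(k,x-1)$. This preserves $Y\le Y^1$, and it preserves $Y^0\le Y$ by induction on $x$.

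We now arrange these assumptions. Let $\psi$ be a smooth function with values in $[0,\psi_0]$ that vanishes on the unit disc and equals $\psi_0>0$ outside the disc of radius 2. Choose it with gradient small enough for the theorem just quoted. Up to additive constants that ensure the initial ordering, start $Y^1$ and $Y^0+k$ from the height functions

$$\lfloor\rho\cdot w-AT\psi(w/AT)\rfloor\qquad\text{and}\qquad\lfloor\rho'\cdot w+AT\psi(w/AT)\rfloor ,$$

respectively. For large $A$ both hydrodynamic solutions are classical up to time 1. They remain planar on a disc of radius $A/2$, and they move by at most a constant $C$ that does not depend on $A$.

Put $\bar Y(k,x)=(k-\rho_1x)/\rho_2$. Take $\Lambda$ centered at the origin, with side a large multiple of $AT$, and then take $R$ larger still. On $\partial\Lambda$, the particles $Y^1$ start at least $\psi_0AT$ above $\bar Y$, and the particles $Y^0$ start at least $\psi_0AT$ below it. With high probability they move by at most $CT$ up to time $T$.

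By Eq. (11) and a union bound over the window, also $|Y-\bar Y|\le CT$ on $\Lambda\cup\partial\Lambda$ with high probability. For large $A$ this gives the required ordering on $\partial\Lambda$. Finally, the probability of a deposition in the window is $O(aR^2T^3)$, which vanishes in the limit of (B).

Consequently, for $|k|\le CT$ and with high probability,

$$\frac{B(\rho')}{\rho_2'}-\delta\le\frac{Y(k,0)-\bar Y(k,0)}{T}\le\frac{B(\rho)}{\rho_2}+\delta$$

at time $T$. Since $G(0,T)\ge k$ exactly when $Y(k,0)\le0$, this is Eq. (12) with $V_-=-B(\rho)$ and $V_+=-(1+\rho_2)B(\rho')$. Statement (B) follows.

In conclusion, the sign of $\lambda_\parallel\lambda_\perp$ in the three dimensional Toom interface is not fixed by the local rule. Where deposition avalanches dominate, the velocity is that of a longest-chain problem and the coefficients have equal signs, Eq. (5). Where they are negligible, the velocity is enclosed between two BF velocities and the signs are opposite, Eq. (6). The strongly biased anchored interface settles where the two mechanisms balance, and its limiting velocity there is convex. By Wolf's criterion, logarithmic roughness should therefore not be expected for all tilts and biases.

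Three questions remain open. We have not determined the signs at the flat tilt on the torus, where the simulations of [4] were made. For the horizontal anchor we have proved strict positivity of the limiting coefficients only for $\delta\ge2/3$. We have also not proved a law for the width in either range.
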